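\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\origin}{\mathcal{O}}
\DeclareMathOperator{\wpush}{wpush}

\title{A Short Analysis of the Matching Distance Approximation\\
for $2$-parameter persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matching distance of two bi-filtered complexes can be approximated by
subdividing the space of lines with a quad-tree. Kerber and Nigmetov gave two
local bounds for pruning this tree, and proved correctness and running time
bounds for the resulting algorithm. We reprove these results without
distinguishing on which side of a line a critical value lies. The weighted push
of a critical value is monotone in both parameters of the line, and its
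variation over a box of lines is always attained at the same corner.
Both local bounds follow, one of them in a slightly sharper form.
\end{abstract}

\section{Introduction}

Persistent homology records how the topology of a data set changes with a scale
parameter~\cite{elz}. With one parameter, the outcome is a persistence diagram,
and diagrams are compared by the bottleneck distance. With two parameters, each
line of positive slope in the parameter plane gives a pair of diagrams to
compare. The supremum of the suitably weighted bottleneck distances over all
these lines is the \emph{matching distance} $d_M$~\cite{cerri}. It can be
computed exactly in polynomial time, but the known exponents are
large~\cite{klo,bk}.

Biasotti et al.~\cite{biasotti} approximate $d_M$ by splitting the space of lines
into boxes, using a global estimate of how much the bottleneck distance can
change inside a box; see~\cite{cf} for more parameters. Kerber and
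Nigmetov~\cite{kn} replace this estimate by two bounds adapted to the box, the
\emph{L-bound} and the \emph{C-bound}. Their algorithm was later extended to
$\ell^p$-type distances~\cite{bl}. For complexes with $n$ simplices and critical
values in $[0,C]^2$, their main result is that the algorithm, with either bound,
computes an absolute $\eps$-approximation in time $O(n^3(C/\eps)^2)$ and, if
$d_M>0$, a relative one in time $O(n^3(C(1+\eps)/(\eps d_M))^2)$. Most of their
proof is spent on the two bounds, and it proceeds by locating a point relative to
two lines at a time.

\subparagraph{Our contributions.}
We prove this result for the same algorithm and the same bounds. We start from
the known description of the restriction to a line as a maximum of two
terms~\cite{size,cerri}.
\begin{enumerate}
\item The L-bound rests on the fact that the variation of a point over a box is
attained at one of the four corners. We show this in a few lines, and show that
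for critical values one fixed corner suffices (Theorem~\ref{thm:corner}).
\item The C-bound needs a separate argument in~\cite{kn}. Here it results from
expanding one product at that corner (Theorem~\ref{thm:constant}).
\item We derive both running times from a single inequality
(Theorem~\ref{thm:main}).
\end{enumerate}
The only results used without proof are the standard one-parameter facts listed
in Section~\ref{sec:background}.

\subparagraph{Outline.}
Sections~\ref{sec:background} and~\ref{sec:matching} contain the definitions, and
Section~\ref{sec:algorithm} recalls the algorithm. The three theorems are proved
in Section~\ref{sec:bound}. After some closing remarks in
Section~\ref{sec:conclusion}, Appendix~\ref{app:comparison} compares the proof
with earlier ones.

\section{Background}
\label{sec:background}

\subparagraph{Filtrations.}
Let $K$ be a finite simplicial complex. A \emph{mono-filtration} is a pair
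$(K,\varphi)$ with $\varphi\colon K\to\R$ and $\varphi(\tau)\leq\varphi(\sigma)$
whenever $\tau\subseteq\sigma$. A \emph{bi-filtration} is defined in the same way
with $\R^2$, ordered coordinatewise, in place of $\R$. The values of $\varphi$
are the \emph{critical values}.

\subparagraph{Persistence diagrams.}
Fix a homological dimension and a coefficient field, and count arithmetic
operations at unit cost. For mono-filtrations $F$ and $G$, let
$d_B(F,G)\in[0,\infty]$ be the bottleneck distance of their persistence diagrams.
We use the following facts.
\begin{itemize}
\item $d_B$ is symmetric, obeys the triangle inequality, and is unchanged if one
constant is added to all critical values of both filtrations.
\item \emph{Stability}~\cite{ceh,cem}:
$d_B((K,\varphi),(K,\psi))\leq\max_{\sigma\in K}|\varphi(\sigma)-\psi(\sigma)|$.
\item For filtrations with at most $n$ simplices, the diagrams~\cite{elz,zc} and
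their bottleneck distance~\cite{kmn} can be computed in $O(n^3)$ steps.
\end{itemize}

\section{The matching distance}
\label{sec:matching}

\subparagraph{Slices.}
A \emph{slice} is a line $L\subset\R^2$ whose angle $\gamma$ with the $x$-axis
lies in $(0,\pi/2)$. Its \emph{origin} $\origin$ is its smallest point in
$[0,\infty)^2$. The \emph{weighted push} of $p\in\R^2$ to $L$ is
\[
\wpush_p(L):=\min\{\cos\gamma,\sin\gamma\}\cdot
\min\{r\in\R\mid p\leq\origin+r(\cos\gamma,\sin\gamma)\}.
\]
It is non-decreasing in $p$. Replacing each critical value of a bi-filtration $F$
by its weighted push therefore gives a mono-filtration $F_L$.

\subparagraph{Matching distance.}
From now on, $F^1$ and $F^2$ are bi-filtrations with $n$ simplices in total. Set
\[
f(L):=d_B(F^1_L,F^2_L),\qquad d_M:=\sup_L f(L).
\]
Another choice of origin on $L$ would shift $F^1_L$ and $F^2_L$ by the same
constant. Hence $d_M$ is invariant under a common translation of the inputs, and
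we assume that all critical values are $\geq(0,0)$. Let $X$ and $Y$ be their
largest $x$- and $y$-coordinate, and $C:=\max\{X,Y\}$.

\section{The approximation algorithm}
\label{sec:algorithm}

The parameterization and the algorithm in this section are those of~\cite{kn}.

\subparagraph{Slice parameterization.}
We describe a slice by $(\lambda,\mu)\in(0,1]\times[0,\infty)$ and one of four
\emph{types}. It is \emph{flat} if its slope is $\lambda$, and \emph{steep} if
its slope is $1/\lambda$. It is an \emph{$x$-slice} if $\origin=(\mu,0)$, and a
\emph{$y$-slice} if $\origin=(0,\mu)$. We put $(a_x,a_y):=(\lambda,1)$ for flat
slices and $(a_x,a_y):=(1,\lambda)$ for steep ones.

\subparagraph{Weighted pushes.}
The condition $p\leq\origin+r(\cos\gamma,\sin\gamma)$ says that $r$ is at least
$(p_x-\origin_x)/\cos\gamma$ and at least $(p_y-\origin_y)/\sin\gamma$.
Multiplying by $\min\{\cos\gamma,\sin\gamma\}$ gives
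\begin{equation}\label{eq:max}
\wpush_p(L)=\max_{i\in\{x,y\}}a_i\,(p_i-\origin_i).
\end{equation}
For $\lambda=0$, we take~\eqref{eq:max} as the definition of $\wpush_p$, and
thereby of $F_L$ and $f$.

\begin{lem}\label{lem:monotone}
For $p\geq(0,0)$ and each type, $\wpush_p$ is non-decreasing in $\lambda$ and
non-increasing in $\mu$.
\end{lem}

\begin{proof}
One coordinate of $\origin$ is zero, so one term in~\eqref{eq:max} is
non-negative. Replacing a negative term by zero thus leaves the maximum
unchanged:
\begin{equation}\label{eq:positive}
\wpush_p(L)=\max_{i\in\{x,y\}}a_i\max\{p_i-\origin_i,0\}.
\end{equation}
Every factor here is non-negative, non-decreasing in $\lambda$ and non-increasing
in $\mu$.
\end{proof}

By~\eqref{eq:max}, stability and the triangle inequality, $f$ is continuous in
$\lambda$, so admitting $\lambda=0$ does not change its supremum.
By~\eqref{eq:positive}, $f$ does not depend on $\mu$ for $x$-slices with
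$\mu\geq X$ or for $y$-slices with $\mu\geq Y$. Hence $d_M$ is the supremum of
$f$ over four \emph{initial boxes}: $[0,1]\times[0,X]$ for each type of
$x$-slices and $[0,1]\times[0,Y]$ for each type of $y$-slices. In general, a
\emph{box} is a closed axis-parallel rectangle in $[0,1]\times[0,\infty)$
together with a type. We identify its points with slices and denote its center
by $L_c$.

\subparagraph{Approximation.}
Given $\eps>0$, let $\theta(\rho):=\rho+\eps$ in the \emph{absolute} variant and
$\theta(\rho):=(1+\eps)\rho$ in the \emph{relative} variant. The algorithm uses a
primitive \texttt{Bound}, which returns a number $U(B)\geq\sup_B f$ for a box $B$.

Start with $\rho=0$ and with the initial boxes in a FIFO queue. While the queue
is not empty, remove a box $B$ and set $\rho\gets\max\{\rho,f(L_c)\}$. If
$U(B)>\theta(\rho)$, \emph{split} $B$ at its center and enqueue the four parts.
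Otherwise, \emph{discard} $B$. At the end, return $\delta=\rho$ in the absolute
variant and $\delta=(1+\eps)\rho$ in the relative variant.

\section{The \texttt{Bound} primitive}
\label{sec:bound}

Let $B=[\lambda_{\min},\lambda_{\max}]\times[\mu_{\min},\mu_{\max}]$ be a box with
center $L_c=(\lambda_c,\mu_c)$ and side lengths $\Delta\lambda$, $\Delta\mu$. The
\emph{variation} of $p\in\R^2$ is
\[
v(p,B):=\max_{L\in B}|\wpush_p(L)-\wpush_p(L_c)|,
\]
and $v(F,B)$ is the largest variation of a critical value of $F$. Stability gives
$d_B(F_L,F_{L_c})\leq v(F,B)$ for $L\in B$, so by the triangle inequality
\begin{equation}\label{eq:upper}
\sup_B f\leq f(L_c)+v(F^1,B)+v(F^2,B).
\end{equation}

Fix $p$. Let $W$, $W^+$ and $W^-$ be its weighted pushes to $L_c$ and to the
opposite corners
\[
L^+:=(\lambda_{\max},\mu_{\min}),\qquad L^-:=(\lambda_{\min},\mu_{\max}).
\]
From here on, $a_i$ and $z_i:=p_i-\origin_i$ denote the factors of~\eqref{eq:max}
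at $L_c$. Then
\begin{equation}\label{eq:three}
W=\max_i a_iz_i,\qquad W^\pm=\max_i\,(a_i\pm s_i)(z_i\pm t_i),
\end{equation}
where $s=(\Delta\lambda/2,0)$ for flat slices, $s=(0,\Delta\lambda/2)$ for steep
slices, $t=(\Delta\mu/2,0)$ for $x$-slices, and $t=(0,\Delta\mu/2)$ for
$y$-slices.

\begin{thm}\label{thm:corner}
For every $p\in\R^2$, the maximum defining $v(p,B)$ is attained at a corner of
$B$. If $p\geq(0,0)$, then
\[
v(p,B)=\wpush_p(L^+)-\wpush_p(L_c).
\]
\end{thm}

\begin{proof}
Each of $\lambda$ and $\mu$ occurs in only one term of~\eqref{eq:max}. As a
function of either parameter, $\wpush_p$ is therefore the maximum of a constant
and an affine function, hence monotone. So it takes its largest and smallest
values on $B$ at corners, which is the first claim.

If $p\geq(0,0)$, these values are $W^+$ and $W^-$ by Lemma~\ref{lem:monotone}.
Choose $i$ with $W=a_iz_i$. By~\eqref{eq:three},
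\[
W^++W^-\geq(a_i+s_i)(z_i+t_i)+(a_i-s_i)(z_i-t_i)=2W+2s_it_i\geq 2W.
\]
Thus $v(p,B)=\max\{W^+-W,\,W-W^-\}=W^+-W$.
\end{proof}

Given $f(L_c)$, the right-hand side of~\eqref{eq:upper} can therefore be computed
in $O(n)$ steps, either from all four corners as in~\cite{kn} or from $L^+$
alone. This choice of $U(B)$ is the \emph{L-bound}.

\subparagraph{A coarser bound.}
The same corner gives an estimate that does not depend on $p$.

\begin{thm}\label{thm:constant}
If $B$ lies in an initial box and $p\in[0,X]\times[0,Y]$, then
\[
2\,v(p,B)\leq
\begin{cases}
\max\{\Delta\mu,\,X\Delta\lambda\} & \text{for flat $y$-slices,}\\
\lambda_c\Delta\mu+(Y-\mu_{\min})\Delta\lambda & \text{for steep $y$-slices,}\\
\lambda_c\Delta\mu+(X-\mu_{\min})\Delta\lambda & \text{for flat $x$-slices,}\\
\max\{\Delta\mu,\,Y\Delta\lambda\} & \text{for steep $x$-slices.}
\end{cases}
\]
\end{thm}

\begin{proof}
Choose $i$ with $W^+=(a_i+s_i)(z_i+t_i)$. By Theorem~\ref{thm:corner}
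and~\eqref{eq:three},
\[
v(p,B)=W^+-W\leq(a_i+s_i)(z_i+t_i)-a_iz_i=a_it_i+s_i(z_i+t_i).
\]
It remains to substitute. For $i=x$ and $i=y$, twice the right-hand side equals
$p_x\Delta\lambda$ and $\Delta\mu$ for flat $y$-slices. It equals $0$ and
$\lambda_c\Delta\mu+(p_y-\mu_{\min})\Delta\lambda$ for steep $y$-slices. Since
$p_x\leq X$, $p_y\leq Y$ and $\mu_{\min}\leq Y$, this proves the first two lines.
Exchanging the coordinate axes gives the other two.
\end{proof}

Inserting these estimates into~\eqref{eq:upper} gives a second choice of $U(B)$,
which takes constant time once $f(L_c)$ is known. The \emph{C-bound} of~\cite{kn}
is the slightly larger number obtained with sums in place of the two maxima in
Theorem~\ref{thm:constant}. Everything below holds for both versions.

\subparagraph{Termination and complexity.}
A box has \emph{level} $k$ if it arises from an initial box by $k$ splits. Then
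$\Delta\lambda=2^{-k}$ and $\Delta\mu\leq C2^{-k}$. So each expression in
Theorem~\ref{thm:constant} is at most $2C2^{-k}$, even with sums in place of
maxima. For the L-bound and the C-bound alike, we get
\begin{equation}\label{eq:level}
\sup_B f\leq U(B)\leq f(L_c)+2C2^{-k}.
\end{equation}

\begin{thm}[Kerber and Nigmetov]\label{thm:main}
With either bound, the algorithm stops after $O(n^3\max\{1,R^2\})$ steps and
returns a number $\delta$, where
\begin{itemize}
\item in the absolute variant, $R=C/\eps$ and $d_M-\eps\leq\delta\leq d_M$;
\item in the relative variant, assuming $d_M>0$,
$R=\dfrac{C(1+\eps)}{\eps\,d_M}$ and $d_M\leq\delta\leq(1+\eps)d_M$.
\end{itemize}
\end{thm}

\begin{proof}
The value $\rho$ never decreases. So at all times, $f\leq\theta(\rho)$ on every
box discarded so far. If the algorithm stops, the discarded boxes cover the
initial ones, and $\rho$ is a value of $f$. Hence
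$\rho\leq d_M\leq\theta(\rho)$, which gives both claims on $\delta$.

Now consider a moment at which a box of level $k\geq1$ is split, and put
$e:=2C2^{-k}$. Since $\rho\geq f(L_c)$, the splitting rule and~\eqref{eq:level}
show that $\rho$ is finite and
\[
\theta(\rho)<\rho+e.
\]
In the absolute variant, this reads $\eps<e$, that is, $2^k<2R$.

In the relative variant, it reads $\rho<e/\eps$. The queue has already delivered
all boxes of smaller level. So every slice of an initial box lies in a discarded
box, where $f\leq\theta(\rho)<\rho+e$, or in a processed box of level $k-1$,
where $f\leq\rho+2e$ by~\eqref{eq:level}. Therefore
$d_M\leq\rho+2e<2e(1+\eps)/\eps$, that is, $2^k<4R$.

In both variants, then, only levels $k$ with $2^k\leq\max\{2,8R\}$ occur. Level
$k$ has at most $4^{k+1}$ boxes, so $O(\max\{1,R^2\})$ boxes are processed. Each
costs $O(n^3)$ steps.
\end{proof}

\section{Conclusion}
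\label{sec:conclusion}

Both local bounds come from the increase of the weighted push between the center
of a box and the corner $L^+$. The L-bound measures this increase at the critical
values, and Theorem~\ref{thm:constant} bounds it over all of $[0,X]\times[0,Y]$.
In particular, the L-bound needs two weighted pushes per critical value instead
of five. We have not measured the effect of this in practice.

Monotonicity also helps for multi-critical bi-filtrations, where a simplex
receives the smallest weighted push of its several critical values. Such a
minimum inherits the monotonicity of Lemma~\ref{lem:monotone}. Its exact
variation can therefore be read off from $L^-$, $L_c$ and $L^+$,
whereas~\cite{kn} uses an upper estimate in this setting.

\appendix

\section{Comparison with earlier proofs}
\label{app:comparison}

\subparagraph{The statements.}
Theorem~\ref{thm:corner} contains Theorem~3 of~\cite{kn}, and
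Theorem~\ref{thm:constant} sharpens Theorem~4 there. We stated the latter for
boxes inside the initial ones. For any other box, the same proof gives the
estimate whenever it is non-negative. Theorem~\ref{thm:main} consists of
Theorems~6 and~7 of~\cite{kn} together with the correctness of the algorithm. The
maximum with $1$, which is implicit there, accounts for the initial boxes.

\subparagraph{What is borrowed.}
The algorithm, the parameterization, the variation, the
inequalities~\eqref{eq:upper} and~\eqref{eq:level}, and the covering argument for
correctness come from~\cite{kn}, which builds on~\cite{biasotti}. Our depth
estimate condenses the three lemmas of Appendix~D of~\cite{kn} and keeps their
alternative between a discarded box and a box of the previous level.
Formula~\eqref{eq:max} is the reduction to one parameter from~\cite{size,cerri},
written in the coordinates of~\cite{kn}. Majhi et al.~\cite{mmvb} state it,
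without the weight, for the same origin, and note that it is non-negative.
Exploiting that each variable occurs only once in an expression is a familiar
idea from interval analysis~\cite{moore}.

Ethier et al.~\cite[Section~4]{efqt} use the maximum formula to prove a global
Lipschitz estimate in other coordinates, also without locating points relative to
lines. An estimate of that kind suffices to analyze a uniform grid. It does not
justify the L-bound or the C-bound, which need the exact variation and specific
box-dependent constants. To our knowledge, the one-corner identity of
Theorem~\ref{thm:corner} and the derivation of the C-bound from it are new.

\subparagraph{What is saved.}
In~\cite{kn}, the weighted push is given by eight formulas. The corner theorem
(Appendix~B there) distinguishes four types, two directions in the box, and three
positions of the point. The C-bound (Appendix~C there) is proved independently,
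again with three positions for each type. When the point lies between two slices,
that proof constructs an auxiliary slice through the point, along a path that
depends on the type. Here, Lemma~\ref{lem:monotone} and two expansions
of~\eqref{eq:three} replace both appendices. No positions, auxiliary slices or
paths occur, and the types are treated separately only in the final substitution
of Theorem~\ref{thm:constant}.

\end{document}
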